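\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\var}{\operatorname{Var}}
\numberwithin{equation}{section}

\begin{document}

\title{Sobolev and BV continuity for maximal operators of gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximal operator $S^*f=\sup_{t>0}S_tf$ of a gradient flow in $L^2$. For every even convex energy whose flow preserves order, we prove that $S^*$ does not increase the energy and has $L^2$ bound $1+\sqrt2$. This confirms, for all such flows, a principle proposed by Bortz, Egert and Saari. We then prove that $S^*$ is continuous in the energy norm whenever that norm is uniformly convex. This includes the $p$-parabolic equation with measurable coefficients for all $1<p<\infty$. At the endpoint, the maximal operator of the total variation flow is variation-diminishing in every dimension, and is strictly continuous at nonnegative Sobolev data. On the line, $f\mapsto(S^*f)'$ is continuous from $W^{1,1}(\R)$ to $L^1(\R)$ for all $1\le p<\infty$.
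\end{abstract}

\section{Introduction}

This paper concerns the regularity of maximal functions generated by diffusion equations. The operators involved are in general neither sublinear nor translation invariant, and, as far as we know, their continuity at the derivative level has been established only in the convolution case. We first recall the results that motivate the problem.

\subsection{Background}
Kinnunen \cite{Ki} proved that the Hardy-Littlewood maximal operator is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Luiro \cite{Lu} proved that it is continuous there when $1<p<\infty$. The bound for $p=1$, asked for by Haj\l asz and Onninen \cite{HO}, was obtained on the line in \cite{Ta,AP,Ku} and for uncentered cubes in \cite{We}. Recent preprints treat centered balls in the plane \cite{OA} and in all dimensions \cite{Lo}.

Continuity at $p=1$ was first proved by Carneiro, Madrid and Pierce \cite{CMP}, for the uncentered operator on the line. Their argument describes the maximal function on the \emph{disconnecting set}, where it lies strictly above the datum. From this description they obtain convergence of the norms of the derivatives, and the Brezis-Lieb lemma \cite{BL} turns that into strong convergence. Later continuity results include \cite{CGM,GR,GR2,Lo}. All of them concern averaging operators.

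Carneiro and Svaiter \cite{CS} showed that the heat flow maximal function is subharmonic on its disconnecting set, and deduced that the heat flow maximal operator does not increase the Dirichlet energy. Bortz, Egert and Saari \cite{BES} proposed that this is a general feature of gradient flows: the maximal function should have no more energy than the datum. They proved this for the $p$-Laplace flow with $p>2$, and for the heat and Poisson semigroups of divergence form operators with measurable coefficients. They also expressed the expectation that other parts of the theory, among which they list Sobolev continuity and endpoint continuity, have counterparts for these operators. We take up both problems, following the outline of \cite{CMP}.

\subsection{Energy contractivity}
Let $X$ be a $\sigma$-finite measure space. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of the real space $L^2=L^2(X)$, and $a\vee b$, $a\wedge b$ for the pointwise maximum and minimum. By an \emph{energy} we mean a convex, lower semicontinuous functional $E:L^2\to[0,\infty]$, finite on a dense set, such that $E(0)=0$, $E(-g)=E(g)$ and
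\begin{equation}\label{submod}
E(a\vee b)+E(a\wedge b)\le E(a)+E(b).
\end{equation}
Let $u(t)=S_tf$ be the solution of $\dot u\in-\partial E(u)$ with $u(0)=f\in L^2$. Condition \eqref{submod} is the usual criterion for $S_t$ to preserve order \cite{Ba}. We always take the version of $u$ for which $t\mapsto u(t,x)$ is continuous on $(0,\infty)$ for almost every $x$, and we define
$$S^*f(x)=\sup_{t>0}S_tf(x).$$
Since $u(t)\to f$ in $L^2$ as $t\to0$, we have $f\le S^*f$ almost everywhere.

Our model examples live on $\R^d$. For $1<p<\infty$ and a symmetric, bounded, measurable and uniformly elliptic matrix $A(x)$, let
$$E_p(g)=\frac1p\int_{\R^d}(A\nabla g\cdot\nabla g)^{p/2}\dx,$$
with $E_p(g)=\infty$ unless $\nabla g\in L^p$. The flow of $E_p$ is the $p$-parabolic equation. For $p=1$ we let $E_1(g)=\var(g)=|Dg|(\R^d)$, which generates the total variation flow. Other examples are the fractional $p$-energies, the $p$-energies of graphs and all symmetric Dirichlet forms.

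\begin{theorem}\label{Thm1}
Let $E$ be an energy. For every $f\in L^2$ we have
$$E(S^*f)\le E(f)\qquad\text{and}\qquad\|S^*f-f\|\le\sqrt2\,\|f\|.$$
The map $S^*:L^2\to L^2$ is continuous. Moreover, $S_tf\to f$ almost everywhere as $t\to0$, and $S_tf$ converges almost everywhere and in $L^2$ as $t\to\infty$.
\end{theorem}

Among the energies $E_p$, the first inequality was known for nonnegative $f$ when $p=2$, and when $p>2$ and $A=I$ \cite{BES}. The proofs there rely on regularity theory for the equation, whereas ours uses none. In particular we reach the singular range $1<p<2$, and for the total variation flow we get
$$\var(S^*f)\le\var(f)$$
in every dimension. By contrast, the corresponding constant for the centered Hardy-Littlewood operator grows at least like $\sqrt d\log d$ \cite{CW}.

The second inequality is a nonlinear form of Stein's $L^2$ maximal theorem for symmetric diffusion semigroups \cite{St}. The convergence in $L^2$ as $t\to\infty$ is due to Bruck \cite{Bru}. We do not know of an earlier maximal or pointwise result in this generality.

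\subsection{$W^{1,p}$-continuity}
Suppose that $E=\frac1pN^p$, where $1<p<\infty$ and $N$ is a seminorm on $V=\{g\in L^2;\ E(g)<\infty\}$. We give $V$ the norm $\|g\|+N(g)$. We call $N$ \emph{uniformly convex} if $N(a_n-b_n)\to0$ whenever $N(a_n)$, $N(b_n)$ and $N(\frac{a_n+b_n}2)$ tend to the same finite limit. Our main result is the following.

\begin{theorem}\label{Thm2}
Let $E=\frac1pN^p$ be an energy with $N$ uniformly convex. Then $S^*:V\to V$ is continuous. In particular, for every $d\geq1$ and $1<p<\infty$, the maximal operator of the flow of $E_p$ is continuous on $L^2(\R^d)\cap\dot W^{1,p}(\R^d)$.
\end{theorem}

The second assertion follows from the first because $L^p(\R^d;\R^d)$ is uniformly convex. The theorem applies in the same way to the other examples above when $1<p<\infty$. Luiro's method \cite{Lu} rests on a pointwise formula for the gradient of the maximal function and on its domination by a maximal function of $|\nabla f|$. We use neither.

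The third operator considered in \cite{BES} can be treated on any Dirichlet space.

\begin{theorem}\label{Thm3}
Let $E(g)=\frac12\|L^{1/2}g\|^2$ be a symmetric Dirichlet form, and let $P^*f=\sup_{t>0}e^{-t\sqrt L}f$. Then $E(P^*f)\le E(f)$, and $P^*:V\to V$ is continuous.
\end{theorem}

\subsection{The endpoint $p=1$}
Uniform convexity fails for the total variation. In every dimension we obtain continuity with respect to strict convergence.

\begin{theorem}\label{Thm4}
Let $S_t$ be the total variation flow on $\R^d$. Let $f,f_j\in L^2(\R^d)$ be nonnegative, with $\nabla f\in L^1(\R^d)$. If $f_j\to f$ in $L^2$ and $\var(f_j)\to\var(f)$, then $S^*f_j\to S^*f$ in $L^2$ and $\var(S^*f_j)\to\var(S^*f)$.
\end{theorem}

On the line we get convergence in norm, for all of the model flows.

\begin{theorem}\label{Thm5}
Let $d=1$ and $1\le p<\infty$, and let $S_t$ be the flow of $E_p$. If $f\in W^{1,1}(\R)$, then $S^*f$ is absolutely continuous and $\|(S^*f)'\|_{L^1(\R)}\le\|f'\|_{L^1(\R)}$. The map $f\mapsto(S^*f)'$ is continuous from $W^{1,1}(\R)$ to $L^1(\R)$.
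\end{theorem}

For the classical heat equation, the bound is in \cite{CS} and the continuity is due to Gonz\'alez-Riquelme \cite{GR}. Our methods do not decide the following.

\smallskip
\noindent{\bf Question A.} \emph{For the total variation flow in dimension $d\ge2$, is $S^*$ a continuous map of $L^2\cap\dot W^{1,1}$ into itself?}

\smallskip
\noindent{\bf Remark.} The map $f\mapsto|f|$ is continuous on first order Sobolev spaces. Hence the statements for $E_p$ in Theorems \ref{Thm2} and \ref{Thm5} also hold for $f\mapsto S^*|f|$.

\subsection{Summary}
Table \ref{table} collects what is now known for the model flows.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\centering
\caption{Maximal operators of the flows of $E_p$}\label{table}
\begin{tabular}{|c|c|c|c|}
\hline
& Contractivity & Continuity in the energy & $W^{1,1}(\R)$-continuity\\ \hline
$2<p<\infty$ & Thm \ref{Thm1} ($A=I$: \cite{BES}) & Thm \ref{Thm2} & Thm \ref{Thm5}\\ \hline
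$p=2$ & \cite{BES} & Thm \ref{Thm2} & Thm \ref{Thm5} ($A=1$: \cite{GR})\\ \hline
$1<p<2$ & Thm \ref{Thm1} & Thm \ref{Thm2} & Thm \ref{Thm5}\\ \hline
$p=1$ & Thm \ref{Thm1} & strict: Thm \ref{Thm4}; norm: Question A & Thm \ref{Thm5}\\ \hline
\end{tabular}
\end{table}

\section{Contractivity: proof of Theorem \ref{Thm1}}

\subsection{Preliminaries I - Gradient flows}
We use the following standard facts \cite[Chapter III]{Br}. The maps $S_t$ form a semigroup and $\|S_tf-S_tg\|\le\|f-g\|$. The curve $u(t)=S_tf$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, with values in $L^2$. For each $t>0$ we have $E(u(t))<\infty$, the right derivative $\dot u(t)$ exists, and
\begin{equation}\label{subgrad}
\langle\dot u(t),\varphi\rangle\le E(u(t)-\varphi)-E(u(t))\qquad\text{for all }\varphi\in L^2.
\end{equation}
The function $\|\dot u(t)\|$ is non-increasing, and
\begin{equation}\label{dissip}
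\int_s^t\|\dot u\|^2=E(u(s))-E(u(t))
\end{equation}
for $0<s<t$, and also for $s=0$ if $E(f)<\infty$.

Taking $\varphi=u(t)$ in \eqref{subgrad} gives $\frac{\rm d}{{\rm d}t}\frac12\|u\|^2\le-E(u)$. Thus $\|u(t)\|$ decreases to a limit, which we denote by $\|u(\infty)\|$. Using \eqref{dissip} on $[t/2,t]$ for the second bound, we also get
\begin{equation}\label{decay}
E(u(t))\le\frac{\|f\|^2}{2t},\qquad\|\dot u(t)\|\le\frac{\sqrt2\,\|f\|}{t}.
\end{equation}

Throughout the paper $u_j(t)=S_tf_j$. If $f_j\to f$ in $L^2$, we apply \eqref{subgrad} to $u_j$ with $\varphi=u_j(t)-u(t)$ and use \eqref{decay}. This yields
\begin{equation}\label{fixedtime}
\limsup_{j\to\infty}E(u_j(t))\le E(u(t))\qquad\text{for each }t>0.
\end{equation}
Note also that $E(|g|)\le E(g)$, by \eqref{submod} with $a=g$ and $b=-g$.

For $0\le s<T\le\infty$ let $u^*_{s,T}=\sup_{s<t<T}u(t)$. This is a supremum over rational times, and it dominates $u(s)$ almost everywhere. If $E(f)<\infty$ and $T<\infty$, then $u^*_{0,T}\in L^2$, because $f\le u^*_{0,T}\le f+\int_0^T|\dot u|\dt$.

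\subsection{Preliminaries II - The disconnecting set}
Our first lemma says that the energy of the maximal function cannot be reduced by lowering it on the disconnecting set. For the flows of \cite{CS,BES} this is a form of the subharmonicity proved there. We obtain it from an obstacle problem; see \cite{GM} for a related use of \eqref{submod}.

\begin{lemma}[Subminimality]\label{Lem_submin}
Let $f\in L^2$ and $0<T\le\infty$, and assume that $w=u^*_{0,T}$ belongs to $L^2$. Then $E(w)\le E(v)$ whenever $f\le v\le w$.
\end{lemma}

\begin{proof}
We may assume $E(v)<\infty$. The set $K=\{g\in L^2;\ v\le g\le w\}$ is bounded, closed and convex, so $E$ has a minimizer $g$ on $K$. Since $E(g)\le E(v)$, it suffices to show that $g=w$.

For $0<t<T$ we have $g\vee u(t)\in K$, and hence $E(g\vee u(t))\ge E(g)$. By \eqref{submod},
\begin{equation}\label{lowering}
E\big(u(t)-(u(t)-g)_+\big)=E(g\wedge u(t))\le E(u(t)).
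\end{equation}
Let $\psi(t)=\frac12\|(u(t)-g)_+\|^2$. By \eqref{subgrad} and \eqref{lowering}, $\psi'(t)=\langle\dot u(t),(u(t)-g)_+\rangle\le0$ for almost every $t\in(0,T)$. Since $f\le g$, we have $\psi(0)=0$. Therefore $u(t)\le g$ for all $t<T$, which gives $w\le g$.
\end{proof}

The next lemma strengthens an inequality of Bruck \cite{Bru}, in which $u(T)$ takes the place of $u^*_{s,T}$. The pointwise identity in its proof is of the kind used in pathwise proofs of Doob's inequality \cite{ABPST}.

\begin{lemma}[Maximal inequality]\label{Lem_max}
For $f\in L^2$ and $0\le s<T\le\infty$ we have
\begin{equation}\label{maxineq}
\|u^*_{s,T}-u(s)\|^2\le2\big(\|u(s)\|^2-\|u(T)\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By Fatou's lemma it is enough to consider $0<s<T<\infty$. For $s\le t\le T$ let $U(t,x)=\max_{t\le r\le T}u(r,x)$. Then $|U|\le|u(s)|+\int_s^T|\dot u|\dt\in L^2$. Lemma \ref{Lem_submin}, applied with datum $u(t)$, gives $E(U(t))\le E(u(t))$. Taking $\varphi=u(t)+U(t)$ in \eqref{subgrad} and recalling that $E$ is even, we find
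\begin{equation}\label{sign}
\langle\dot u(t),u(t)+U(t)\rangle\le E(U(t))-E(u(t))\le0.
\end{equation}

For almost every $x$, the functions $u(\cdot,x)$ and $U(\cdot,x)$ are absolutely continuous on $[s,T]$, and $U(\cdot,x)$ is locally constant where it exceeds $u(\cdot,x)$. Hence $(U-u)\dot U=0$ for almost every $t$, and
$$\frac{\rm d}{{\rm d}t}\,\tfrac12(U-u)^2=-\dot u\,(U-u)=2u\dot u-\dot u\,(u+U).$$
We integrate this over $[s,T]\times X$. Since $U(T)=u(T)$, inequality \eqref{sign} gives
$$-\tfrac12\|U(s)-u(s)\|^2\ge\|u(T)\|^2-\|u(s)\|^2,$$
which is \eqref{maxineq}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}
Lemma \ref{Lem_max} with $s=0$ and $T=\infty$ gives $\|S^*f-f\|\le\sqrt2\|f\|$. Lemma \ref{Lem_submin} now applies with $T=\infty$ and $v=f$, and gives $E(S^*f)\le E(f)$.

Since $S_t(-f)=-S_tf$, we may apply \eqref{maxineq} to both $f$ and $-f$. It follows that the functions
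$$\sup_{0<t<T}|u(t)-f|\qquad\text{and}\qquad\sup_{t,t'>s}|u(t)-u(t')|$$
tend to zero in $L^2$ as $T\to0$ and $s\to\infty$, respectively. They do so monotonically, and hence also almost everywhere. This proves the convergence statements.

Finally, let $f_j\to f$ in $L^2$ and fix $0<s<T<\infty$. We split the time axis at $s$ and $T$. For $z=u_j-u$ we have $\sup_{[s,T]}z^2\le z(s)^2+2\int_s^T|z\dot z|\dt$, so that
$$\Big\|\sup_{[s,T]}|z|\Big\|^2\le\|f_j-f\|^2+2\|f_j-f\|\int_s^T\big(\|\dot u_j\|+\|\dot u\|\big)\dt.$$
The right-hand side tends to zero by \eqref{decay}. On $(0,s)$ and $(T,\infty)$ we use \eqref{maxineq} for $u_j$ and for $u$, noting that $\|u_j(t)\|\to\|u(t)\|$ for every $t\in[0,\infty]$. Altogether,
$$\limsup_{j\to\infty}\|S^*f_j-S^*f\|\le2\sqrt2\,\big(\|f\|^2-\|u(s)\|^2\big)^{1/2}+2\sqrt2\,\big(\|u(T)\|^2-\|u(\infty)\|^2\big)^{1/2}.$$
Letting $s\to0$ and $T\to\infty$ completes the proof.

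\section{Continuity in the energy norm: proofs of Theorems \ref{Thm2} and \ref{Thm3}}

\subsection{Preliminaries I - Two reductions}
The first reduction is the classical Radon-Riesz argument. It plays the role that the Brezis-Lieb lemma has in \cite{CMP}.

\begin{lemma}[Reduction to norms]\label{Lem_RR}
Let $E=\frac1pN^p$ with $N$ uniformly convex. If $g_j\to g$ in $L^2$ and $\limsup_jE(g_j)\le E(g)<\infty$, then $N(g_j-g)\to0$.
\end{lemma}

\begin{proof}
Lower semicontinuity and the triangle inequality show that both $N(g_j)$ and $N(\frac{g_j+g}2)$ tend to $N(g)$.
\end{proof}

The second reduction shows that, to control the energies of the maximal functions, one only needs good lower bounds for the maximal functions themselves.

\begin{lemma}[Reduction to approximation from below]\label{Lem_below}
Let $E$ be an energy, and let $f\le w$ and $f_j\le w_j$ be functions in $L^2$. Assume that:
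\begin{enumerate}
\item[(i)] $f_j\to f$ in $L^2$ and $E(f_j)\to E(f)<\infty$;
\item[(ii)] $E(w_j)\le E(v)$ whenever $f_j\le v\le w_j$;
\item[(iii)] there are $g_j\le w_j$ such that $g_j\to w$ in $L^2$ and $\limsup_jE(g_j)\le E(w)<\infty$.
\end{enumerate}
Then $\limsup_jE(w_j)\le E(w)$.
\end{lemma}

\begin{proof}
By (ii) and \eqref{submod}, for large $j$,
$$E(w_j)\le E(f_j\vee g_j)\le E(f_j)+E(g_j)-E(f_j\wedge g_j).$$
Since $f_j\wedge g_j\to f\wedge w=f$ in $L^2$, we have $\liminf_jE(f_j\wedge g_j)\ge E(f)$. The conclusion follows from (i) and (iii).
\end{proof}

\subsection{Preliminaries II - Finitely many times}

\begin{lemma}\label{Lem_finite}
If $E(f)<\infty$ and $0=t_0<t_1<\dots<t_m$, then $E\big(\max_{0\le i\le m}u(t_i)\big)\le2E(f)$.
\end{lemma}

\begin{proof}
Let $z_i=\max_{k\le i}u(t_k)$ and $\varphi_i=(u(t_i)-z_{i-1})_+$. Then $u(t_i)\wedge z_{i-1}=u(t_i)-\varphi_i$ and $0\le\varphi_i\le|u(t_i)-u(t_{i-1})|$. By \eqref{submod}, \eqref{subgrad} and the monotonicity of $\|\dot u\|$,
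$$E(z_i)-E(z_{i-1})\le E(u(t_i))-E(u(t_i)-\varphi_i)\le\|\dot u(t_i)\|\,\|\varphi_i\|\le\int_{t_{i-1}}^{t_i}\|\dot u\|^2.$$
We sum over $i$ and use \eqref{dissip}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}
Let $f_j\to f$ in $V$, and write $w=S^*f$ and $w_j=S^*f_j$. By Theorem \ref{Thm1} these functions lie in $V$, and $w_j\to w$ in $L^2$. In view of Lemmas \ref{Lem_submin}, \ref{Lem_RR} and \ref{Lem_below}, it is enough to find $g_j\le w_j$ with $g_j\to w$ in $V$.

\subsubsection{Approximation of $w$}
Enumerate the nonnegative rationals as $r_0=0,r_1,r_2,\dots$, and let $z_n=\max_{i\le n}u(r_i)$. Then $z_n$ increases to $w$, and $N(z_n)$ is bounded by Lemma \ref{Lem_finite}. Let $C_n$ be the convex hull of $\{z_k;\ k\ge n\}$. The numbers $\mu_n=\inf_{C_n}N$ increase to a finite limit. Choose $c_n\in C_n$ with $N(c_n)\le\mu_n+1/n$.

For $k\ge n$ we have $\frac{c_n+c_k}2\in C_n$, and hence $N(\frac{c_n+c_k}2)\ge\mu_n$. Uniform convexity gives $N(c_k-c_n)\to0$ as $n,k\to\infty$. As $c_n$ is a finite convex combination, there is $m(n)$ such that
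$$z_n\le c_n\le z_{m(n)}\le w.$$
Thus $c_n\to w$ in $L^2$. By lower semicontinuity, $N(w-c_n)\le\liminf_kN(c_k-c_n)$, so $c_n\to w$ in $V$.

\subsubsection{Passage to $w_j$}
By \eqref{fixedtime} and Lemma \ref{Lem_RR}, we have $u_j(t)\to u(t)$ in $V$ for each $t>0$. For $t=0$ this is our hypothesis. Since $N(|g|)\le N(g)$, the functions
$$R_{n,j}=\sum_{i=0}^{m(n)}|u_j(r_i)-u(r_i)|$$
tend to zero in $V$ as $j\to\infty$, for each fixed $n$. Moreover,
$$w_j\ge\max_{i\le m(n)}u_j(r_i)\ge z_{m(n)}-R_{n,j}\ge c_n-R_{n,j}.$$
Choose $n(j)\to\infty$ so slowly that $R_{n(j),j}\to0$ in $V$. Then $g_j=c_{n(j)}-R_{n(j),j}$ has the required properties.

\subsection{Proof of Theorem \ref{Thm3}}
Here $S_t=e^{-tL}$. By subordination, $e^{-t\sqrt L}f$ is an average of the functions $S_sf$. Hence $f\le P^*f\le S^*f$ and $\|P^*f-f\|\le\sqrt2\|f\|$.

We claim that $E(P^*f)\le E(v)$ whenever $f\le v\le P^*f$. Let $u(t)=e^{-t\sqrt L}f$ and $w=P^*f$, and define $g$ and $\psi$ as in the proof of Lemma \ref{Lem_submin}. Inequality \eqref{lowering} holds for the same reason as before. Since $\ddot u(t)=Lu(t)\in\partial E(u(t))$, it implies $\langle\ddot u(t),(u(t)-g)_+\rangle\ge0$. By the convexity of $z\mapsto\frac12\|(z-g)_+\|^2$,
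$$\liminf_{h\to0}\frac{\psi(t+h)+\psi(t-h)-2\psi(t)}{h^2}\ge\langle\ddot u(t),(u(t)-g)_+\rangle\ge0$$
for every $t>0$. So the continuous function $\psi$ is convex. It is also bounded and nonnegative, with $\psi(0)=0$, and therefore vanishes identically. Thus $g=w$, which proves the claim. In particular, $E(P^*f)\le E(f)$.

Now let $f_j\to f$ in $V$ and put $H_j=P^*|f_j-f|$. By the bounds just proved, $H_j\to0$ in $V$. Since the semigroup is linear and positive, $|P^*f_j-P^*f|\le H_j$. We conclude by applying Lemma \ref{Lem_below} with $g_j=P^*f-H_j$, followed by Lemma \ref{Lem_RR}.

\section{The total variation flow: proof of Theorem \ref{Thm4}}

Bounded sequences in $BV$ need not have strongly convergent convex combinations, so the lower bounds $g_j$ must be built in another way.

\subsection{Preliminary lemmas}
We regard $E_p$ as a lower semicontinuous functional on $L^1_{loc}(\R^d)$. If $\theta:\R\to\R$ is non-decreasing and $1$-Lipschitz with $\theta(0)=0$, then
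\begin{equation}\label{theta}
E_p\big(a-\theta(a-b)\big)+E_p\big(b+\theta(a-b)\big)\le E_p(a)+E_p(b).
\end{equation}
For Sobolev functions this follows from the chain rule and convexity. For $p=1$ it extends to all $a,b$ by mollification. The choice $\theta(s)=s_+$ gives \eqref{submod}.

The next lemma is standard in the theory of B\'enilan and Crandall \cite{BC1,BC2}. We include the short proof.

\begin{lemma}\label{Lem_BC}
Let $S_t$ be the flow of $E_p$, with $1\le p<\infty$.
\begin{enumerate}
\item[(i)] $S_t$ preserves order, and $\|S_tf-S_t\tilde f\|_{L^\infty}\le\|f-\tilde f\|_{L^\infty}$.
\item[(ii)] If $p=1$ and $\nabla f\in L^1$, then $\nabla u(t)\in L^1$ for all $t>0$.
\item[(iii)] If $p=1$ and $f\ge0$, then $u(t)\le\frac ts\,u(s)$ for $0<s<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ and $\tilde u$ be two solutions, and let $\Theta(s)=\int_0^s\theta$. We apply \eqref{subgrad} to $u$ with $\varphi=\theta(u-\tilde u)$, and to $\tilde u$ with $-\varphi$. Adding and using \eqref{theta}, we see that $\int\Theta(u-\tilde u)\dx$ is non-increasing in $t$. The choice $\theta(s)=(s-K)_+$, with $K\ge0$, proves (i).

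For (ii), fix a unit vector $e$ and $h,K>0$. Take $\tilde u(t,x)=u(t,x+he)$ and $\theta(s)={\rm sgn}(s)\min\{(|s|-Kh)_+,h\}$. Writing $D_h$ for the difference quotient in the direction $e$, we obtain
$$\int_{\R^d}(|D_hu(t)|-K-1)_+\dx\le\int_{\R^d}(|D_hf|-K)_+\dx\le\int_{\R^d}(|\partial_ef|-K)_+\dx.$$
The last integral tends to zero as $K\to\infty$. The functions $D_hu(t)$ are therefore uniformly integrable, and the finite measure $\partial_eu(t)$ is absolutely continuous.

For (iii), the homogeneity of $E_1$ gives $S_t(\lambda f)=\lambda S_{t/\lambda}f$ for $\lambda>0$. Take $\lambda=t/s$ and use $f\le\lambda f$.
\end{proof}

The following statement is close to a result of Lahti \cite{La} on strict and pointwise convergence.

\begin{lemma}[Large deviations have small variation]\label{Lem_split}
Let $g\in L^2(\R^d)$ with $\nabla g\in L^1$. Suppose that $g_j\to g$ in $L^2$ and $\limsup_j\var(g_j)\le\var(g)$. Then, for each $\varepsilon>0$, the functions $h_j=(g-g_j-\varepsilon)_+$ satisfy $\|h_j\|+\var(h_j)\to0$.
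\end{lemma}

\begin{proof}
Clearly $\|h_j\|\to0$. Since $g-h_j=g\wedge(g_j+\varepsilon)$, inequality \eqref{submod} gives
$$\var(g-h_j)\le\var(g)+\var(g_j)-\var\big(g\vee(g_j+\varepsilon)\big).$$
As $g\vee(g_j+\varepsilon)\to g+\varepsilon$ in $L^1_{loc}$, we get $\limsup_j\var(g-h_j)\le\var(g)$.

On the other hand, $Dg$ has no singular part, and the density of the absolutely continuous part of $Dh_j$ vanishes almost everywhere on $\{h_j=0\}$ \cite[Proposition 3.73 and Theorem 3.83]{AFP}. Therefore
$$\var(g-h_j)\ge\var(g)+\var(h_j)-2\int_{\{h_j>0\}}|\nabla g|\dx.$$
The set $\{h_j>0\}$ has measure at most $\varepsilon^{-2}\|g-g_j\|^2$, so the last integral tends to zero. Hence $\var(h_j)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm4}}
Write $w=S^*f$ and $w_j=S^*f_j$. By Theorem \ref{Thm1} we have $w_j\to w$ in $L^2$, and hence $\var(w)\le\liminf_j\var(w_j)$. It remains to verify hypothesis (iii) of Lemma \ref{Lem_below}. Fix $n\ge1$ and let $\varepsilon=1/n$. All the solutions below are nonnegative, by Lemma \ref{Lem_BC}(i).

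\subsubsection{Short times}
By Lemmas \ref{Lem_submin} and \ref{Lem_max}, we have $\var(u^*_{0,\delta})\le\var(f)$, and $u^*_{0,\delta}\to f$ in $L^2$ as $\delta\to0$. Apply Lemma \ref{Lem_split} to $-f$ and $-u^*_{0,\delta}$. We find $\delta\in(0,1)$ such that $Y_n=(u^*_{0,\delta}-f-\varepsilon)_+$ satisfies $\|Y_n\|+\var(Y_n)\le\varepsilon$. For $t\le\delta$ we have $u(t)\le f+\varepsilon+Y_n$.

\subsubsection{Long times}
For $t\ge n$ we have $u(t)\le Z_n:=S^*(u(n))$. By Theorem \ref{Thm1}, $u(n)$ converges in $L^2$. The limit has zero variation by \eqref{decay}, so it is zero. Theorem \ref{Thm1} and \eqref{decay} then give $\|Z_n\|+\var(Z_n)\to0$ as $n\to\infty$.

\subsubsection{Intermediate times}
Let $t_0=0$, and choose $\delta=t_1<\dots<t_m=n$ with $t_{i+1}\le(1+\varepsilon)t_i$ for $i\geq1$. Put $z=\max_{0\le i\le m}u(t_i)$. By Lemma \ref{Lem_BC}(iii), for $\delta\le t\le n$ we have $u(t)\le(1+\varepsilon)z\le z+\varepsilon w$. The three ranges of time together give
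\begin{equation}\label{wz}
w\le z+\varepsilon w+\varepsilon+Y_n+Z_n.
\end{equation}

\subsubsection{Conclusion}
Define
$$R_{n,j}=\sum_{i=0}^m\big(u(t_i)-u_j(t_i)-\varepsilon\big)_+.$$
By Lemma \ref{Lem_BC}(ii) and \eqref{fixedtime}, or by hypothesis when $i=0$, Lemma \ref{Lem_split} applies to each term. Thus $\|R_{n,j}\|+\var(R_{n,j})\to0$ as $j\to\infty$, for each fixed $n$. Since $w_j\ge z-\varepsilon-R_{n,j}$ and $w_j\ge0$, inequality \eqref{wz} yields
$$w_j\ge(w-2\varepsilon-H_{n,j})_+,\qquad\text{where }H_{n,j}=\varepsilon w+Y_n+Z_n+R_{n,j}.$$

Choose $n=n(j)\to\infty$ so slowly that $\|H_{n,j}\|+\var(H_{n,j})\to0$, and let $g_j=(w-2\varepsilon-H_{n,j})_+$ for this $n$. Then $0\le w-g_j\le\min\{w,2\varepsilon\}+H_{n,j}$, so $g_j\to w$ in $L^2$. Also $\var(g_j)\le\var(w)+\var(H_{n,j})$. Lemmas \ref{Lem_submin} and \ref{Lem_below} now give $\limsup_j\var(w_j)\le\var(w)$, as desired.

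\section{$W^{1,1}$-continuity: proof of Theorem \ref{Thm5}}

When $p>1$ we pass to the variable $y=\int_0^xA^{-p/(2(p-1))}$, in which $E_p(g)=\frac1p\int|g'|^p\dy$. This change of variable is bi-Lipschitz. It preserves $W^{1,1}(\R)$ and the $L^1$ norm of the derivative. When $p=1$ we set $y=x$. In this section, derivatives and convexity refer to $y$, while $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ keep their meaning. Note that $W^{1,1}(\R)$ embeds in $L^2\cap L^\infty$.

\subsection{Preliminary lemmas}
For the heat equation the next lemma is due to Carneiro and Svaiter \cite{CS}.

\begin{lemma}[Convexity on the disconnecting set]\label{Lem_convex}
If $f\in W^{1,1}(\R)$, then $w=S^*f$ is bounded and continuous, and is convex on each component of $D=\{w>f\}$.
\end{lemma}

\begin{proof}
Lemma \ref{Lem_BC}(i) gives
\begin{equation}\label{Linfty}
\|S^*f-S^*\tilde f\|_{L^\infty}\le\|f-\tilde f\|_{L^\infty}.
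\end{equation}
In particular $w$ is bounded. If $p=1$, we take $\tilde f$ to be a translate of $f$ and see that $w$ is continuous. If $p>1$, then $S^*\tilde f$ is continuous for $\tilde f\in C_c^\infty(\R)$ by Theorem \ref{Thm1}, and $w$ is a uniform limit of such functions.

Each point of $D$ has an interval around it on which $\inf w>\sup f$. Let $[\alpha,\beta]$ lie in such an interval, and let $\ell$ be the affine function that agrees with $w$ at $\alpha$ and $\beta$. Then $\ell\ge f$ on $[\alpha,\beta]$. For $t>0$ the function $u(t)$ is locally absolutely continuous, by Lemma \ref{Lem_BC}(ii) if $p=1$ and because it has finite energy if $p>1$. Since $u(t)\le w$, the function
$$\varphi(t)=(u(t)-\ell)_+\chi_{[\alpha,\beta]}$$
vanishes at $\alpha$ and $\beta$. On each component of $\{\varphi(t)>0\}$, the function $u(t)-\varphi(t)$ is affine and has the same endpoint values as $u(t)$. Jensen's inequality gives $E_p(u(t)-\varphi(t))\le E_p(u(t))$.

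By \eqref{subgrad}, $\|\varphi(t)\|$ is non-increasing. It vanishes at $t=0$, and hence for all $t$. Thus $w\le\ell$ on $[\alpha,\beta]$, and $w$ is locally convex in $D$.
\end{proof}

On the line, convexity makes $w$ subminimal for a whole family of functionals, not only for the one that drives the flow.

\begin{lemma}\label{Lem_allPhi}
Let $f$ and $w$ be as in Lemma \ref{Lem_convex}. Then $w$ is absolutely continuous. If $\Phi$ is even, convex and Lipschitz with $\Phi(0)=0$, then
$$\int_\R\Phi(w')\dy\le\int_\R\Phi(v')\dy$$
for every absolutely continuous $v$ with $v'\in L^1$ and $f\le v\le w$.
\end{lemma}

\begin{proof}
Let $I=(a,b)$ be a component of $D$. Since $w$ is bounded and convex on $I$, we have $w'\in L^1(I)$. Let $\sigma=\Phi'(w')$, where $\Phi'$ is the mean of the one-sided derivatives of $\Phi$. This is a bounded non-decreasing function on $I$. With $\varphi=w-v\ge0$, integration by parts gives
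$$\int_\alpha^\beta\sigma\varphi'\dy\le\sigma(\beta)\varphi(\beta)-\sigma(\alpha)\varphi(\alpha)$$
for almost all $\alpha<\beta$ in $I$. If $b$ is finite, then $\varphi(b)=0$. If $b=\infty$, then $w$ is non-increasing on $I$ and $\sigma\le0$. The left endpoint is handled symmetrically, so $\int_I\sigma\varphi'\le0$. As $\Phi(v')\ge\Phi(w')-\sigma\varphi'$, we conclude that
\begin{equation}\label{onI}
\int_I\Phi(w')\dy\le\int_I\Phi(v')\dy.
\end{equation}

In particular $\int_I|w'|\le\int_I|f'|$. Hence the series $w-f=\sum_I(w-f)\chi_I$ has absolutely continuous terms whose derivatives are summable in $L^1$. It follows that $w$ is absolutely continuous, with $w'=f'$ almost everywhere outside $D$. Also $v=f$ outside $D$, so $v'=f'$ almost everywhere there. Summing \eqref{onI} over $I$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Thm5}}
The bound $\|w'\|_{L^1}\le\|f'\|_{L^1}$ is Lemma \ref{Lem_allPhi} with $\Phi(\xi)=|\xi|$ and $v=f$. Now let $f_j\to f$ in $W^{1,1}(\R)$ and put $w_j=S^*f_j$. By \eqref{Linfty}, $\varepsilon_j:=\|w_j-w\|_{L^\infty}\to0$. We take
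$$\Phi(\xi)=|\xi|+\sqrt{1+\xi^2}-1,\qquad J(g)=\int_\R\Phi(g')\dy.$$
The function $\Phi$ is Lipschitz and strictly convex, and $\Phi(\xi)\ge|\xi|$. In particular $J(f_j)\to J(f)$, and $J$ is lower semicontinuous under uniform convergence of absolutely continuous functions.

We argue as in Lemma \ref{Lem_below}. The function $f_j\vee(w-\varepsilon_j)$ lies between $f_j$ and $w_j$, so Lemma \ref{Lem_allPhi} gives
$$J(w_j)\le J\big(f_j\vee(w-\varepsilon_j)\big)=J(f_j)+J(w)-J\big(f_j\wedge(w-\varepsilon_j)\big).$$
Since $f_j\wedge(w-\varepsilon_j)\to f$ uniformly, we obtain $\limsup_jJ(w_j)\le J(w)$. Therefore $J(w_j)\to J(w)$. Lower semicontinuity along $\frac{w_j+w}2$ now shows that
$$\int_\R\Big(\Phi(w_j')+\Phi(w')-2\,\Phi\Big(\frac{w_j'+w'}2\Big)\Big)\dy\to0.$$

The integrand is nonnegative, so every subsequence has a further subsequence along which it tends to zero almost everywhere. For fixed $\xi$, the function $\eta\mapsto\Phi(\eta)+\Phi(\xi)-2\Phi(\frac{\eta+\xi}2)$ vanishes at $\eta=\xi$ and increases strictly as $\eta$ moves away from $\xi$ in either direction. Hence $w_j'\to w'$ almost everywhere along that subsequence.

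Finally, we apply Fatou's lemma to $\Phi(w_j')+\Phi(w')-|w_j'-w'|\ge0$, as in \cite{BL}. Since $J(w_j)\to J(w)$, this gives $\|w_j'-w'\|_{L^1(\R)}\to0$ along the subsequence, and therefore along the whole sequence.

\begin{thebibliography}{99}

\bibitem{ABPST} B. Acciaio, M. Beiglb\"ock, F. Penkner, W. Schachermayer and J. Temme, A trajectorial interpretation of Doob's martingale inequalities, Ann. Appl. Probab. 23 (2013).

\bibitem{AP} J. M. Aldaz and J. P\'erez L\'azaro, Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Ba} L. Barth\'elemy, Invariance d'un convexe ferm\'e par un semi-groupe associ\'e \`a une forme non-lin\'eaire, Abstr. Appl. Anal. 1 (1996).

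\bibitem{BC1} P. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins University Press, 1981.

\bibitem{BC2} P. B\'enilan and M. G. Crandall, Completely accretive operators, in \emph{Semigroup Theory and Evolution Equations}, Dekker, 1991.

\bibitem{BES} S. Bortz, M. Egert and O. Saari, Sobolev contractivity of gradient flow maximal functions, arXiv:1910.13150.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983).

\bibitem{Bru} R. E. Bruck, Asymptotic convergence of nonlinear contraction semigroups in Hilbert space, J. Funct. Anal. 18 (1975).

\bibitem{CGM} E. Carneiro, C. Gonz\'alez-Riquelme and J. Madrid, Sunrise strategy for the continuity of maximal operators, arXiv:2008.07810.

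\bibitem{CMP} E. Carneiro, J. Madrid and L. B. Pierce, Endpoint Sobolev and BV continuity for maximal operators, J. Funct. Anal. 273 (2017).

\bibitem{CS} E. Carneiro and B. F. Svaiter, On the variation of maximal operators of convolution type, J. Funct. Anal. 265 (2013).

\bibitem{CW} E. Carneiro and J. Weigt, On the variation and asymptotics of maximal functions, arXiv:2610.18544.

\bibitem{GM} N. Gigli and S. Mosconi, The abstract Lewy-Stampacchia inequality and applications, J. Math. Pures Appl. 104 (2015).

\bibitem{GR} C. Gonz\'alez-Riquelme, On the continuity of maximal operators of convolution type at the derivative level, arXiv:2105.15020.

\bibitem{GR2} C. Gonz\'alez-Riquelme, Continuity for the one-dimensional centered Hardy-Littlewood maximal operator at the derivative level, arXiv:2109.09691.

\bibitem{HO} P. Haj\l asz and J. Onninen, On boundedness of maximal functions in Sobolev spaces, Ann. Acad. Sci. Fenn. Math. 29 (2004).

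\bibitem{Ki} J. Kinnunen, The Hardy-Littlewood maximal function of a Sobolev function, Israel J. Math. 100 (1997).

\bibitem{Ku} O. Kurka, On the variation of the Hardy-Littlewood maximal function, Ann. Acad. Sci. Fenn. Math. 40 (2015).

\bibitem{La} P. Lahti, Strict and pointwise convergence of BV functions in metric spaces, J. Math. Anal. Appl. 455 (2017).

\bibitem{Lo} Z. Long, Endpoint gradient bounds for centered convex maximal operators and probability kernels, arXiv:2610.35760.

\bibitem{Lu} H. Luiro, Continuity of the maximal operator in Sobolev spaces, Proc. Amer. Math. Soc. 135 (2007).

\bibitem{OA} OpenAI, An endpoint gradient bound for the centered disk maximal operator, preprint (2026), github.com/openai/math.

\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood-Paley Theory}, Princeton University Press, 1970.

\bibitem{Ta} H. Tanaka, A remark on the derivative of the one-dimensional Hardy-Littlewood maximal function, Bull. Austral. Math. Soc. 65 (2002).

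\bibitem{We} J. Weigt, The variation of the uncentered maximal operator with respect to cubes, arXiv:2109.10747.

\end{thebibliography}

\end{document}
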